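\documentclass[prd,onecolumn,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mdframed}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\newtheorem{mydef}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{theo}{Theorem}
\newenvironment{ftheo}
{\begin{mdframed}\begin{theo}}
{\end{theo}\end{mdframed}}

\begin{document}

\title{Commuting Non-metricity and the Gauss-Bonnet density in Metric-Affine Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the Metric-Affine Gauss-Bonnet density, and its Lovelock analogue in every even dimension $n\geq 4$, is a total derivative on an arbitrary Lorentzian background. Torsion and non-metricity may obey any algebraic constraints. If these leave a single torsion function free, namely a mode that is already present in Cosmology, the density is a total derivative if and only if the non-metricity matrices $(Q_{\alpha})^{\mu}{}_{\nu}$ commute. We solve this condition, and find that in four dimensions it leaves $22$ of the $40$ components of non-metricity free. For $n=4$ we also give a necessary and sufficient criterion, with an explicit current, that needs no assumption on torsion. Finally we settle the spherically symmetric case, where a non-commuting branch labelled by two constants appears.
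\end{abstract}

\maketitle

\allowdisplaybreaks

\tableofcontents

\section{Introduction}

Torsion and non-metricity are the two tensors by which a Metric-Affine geometry departs from a Riemannian one \cite{hehl}. They affect the Gauss-Bonnet density very differently. In four dimensions this density remains a total derivative in the presence of any torsion, and Babourova and Frolov showed that Weyl non-metricity $Q_{\alpha\mu\nu}=A_{\alpha}g_{\mu\nu}$ is harmless as well \cite{bf1,bf2}. General non-metricity is not. Janssen and Jim\'enez-Cano \cite{jj} proved this for all Lovelock terms in their critical dimension, and wrote the Gauss-Bonnet term as an exact form plus a remainder that involves the traceless non-metricity.

This remainder has been studied actively in the last two years. Ba\~nados and Henneaux found that it carries nine local degrees of freedom \cite{bh}, and Ba\~nados and Bennett examined its static spherically symmetric fields at zero torsion \cite{bb}. The Palatini Gauss-Bonnet term has been applied to inflation \cite{hr}. One can also cancel the remainder by adding non-metricity terms to the density \cite{klatt,mrr}. These works either leave the non-metricity unconstrained or change the density.

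Here we ask for which geometries the unmodified density is a total derivative. The closest result is due to Iosifidis \cite{ios}. He showed that on a flat four-dimensional FLRW background it suffices that one of the three Cosmological non-metricity functions, called $B$, should vanish. The Weyl condition is therefore not necessary. His paper ends with two questions. What is the most general non-Riemannian structure for which the density is a total derivative on every background? And what happens in spherical symmetry? To our knowledge neither has been answered.

We answer the first question for geometries defined by algebraic constraints on torsion and non-metricity. If the constraints leave one Cosmological torsion mode free, the necessary and sufficient condition is
\beq
Q_{\alpha\mu}{}^{\lambda}Q_{\beta\lambda\nu}=Q_{\beta\mu}{}^{\lambda}Q_{\alpha\lambda\nu} \label{comm}
\eeq
in every even dimension $n\geq 4$. Sufficiency follows at once from the decomposition used in \cite{jj}. The work lies in necessity, because constraints that tie torsion to non-metricity might produce cancellations. Without the free mode they do produce them, and in four dimensions we characterize all such cases. We answer the second question for arbitrary spherically symmetric torsion.

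The plan of the paper is the following. Sections \ref{setup} and \ref{classes} contain our conventions and the precise form of the problem. In Section \ref{main} we prove the criterion (\ref{comm}) and solve it. Section \ref{four} removes the assumption on torsion in four dimensions. In Section \ref{apps} we turn to Cosmology and to spherical symmetry. Two computations are placed in the Appendix.

\section{The setup}\label{setup}

We work locally on a manifold of even dimension $n=2m\geq 4$, with a metric of signature $(-,+,\dots,+)$ and an independent connection. Our conventions are those of \cite{ios}. A tilde marks Levi-Civita quantities, and distortion, torsion and non-metricity are
\beq
N^{\lambda}{}_{\mu\nu}=\Gamma^{\lambda}{}_{\mu\nu}-\wt{\Gamma}^{\lambda}{}_{\mu\nu}\;,\qquad
S_{\mu\nu\alpha}=N_{\alpha[\mu\nu]}\;,\qquad
Q_{\nu\alpha\mu}=-\nabla_{\nu}g_{\alpha\mu}=2N_{(\alpha\mu)\nu}\;.
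\eeq
Let $e^{a}$ be an orthonormal coframe, with $\eps_{01\dots n-1}=1$. The connection one-form is $\omega=\wt{\omega}+k+q$, where
\beq
k_{ab}:=N_{[ab]c}\,e^{c}\;,\qquad q_{ab}:=q_{cab}\,e^{c}\;,\qquad q_{cab}:=\tfrac{1}{2}Q_{cab}\;.
\eeq
For given metric and non-metricity, $k$ and the torsion determine each other. The connection $\bar{\omega}:=\wt{\omega}+k$ is metric compatible, and its curvature is $\bar{R}=\wt{R}+\wt{D}k+k\wedge k$. The full curvature is $R=\bar{R}+\bar{D}q+\Omega$, with
\beq
\Omega_{ab}:=q_{a}{}^{f}\wedge q_{fb}=\tfrac{1}{2}\Omega_{abcd}\,e^{c}\wedge e^{d}\;,\qquad
\Omega_{abcd}=[q_{c},q_{d}]_{ab}=q_{ca}{}^{f}q_{dbf}-q_{da}{}^{f}q_{cbf}\;. \label{Omega}
\eeq
The tensor $\Omega_{abcd}$ is antisymmetric in $ab$ and in $cd$, and (\ref{comm}) says that it vanishes. We write $\Omega(x,y,z,w)=\Omega_{abcd}x^{a}y^{b}z^{c}w^{d}$.

For matrix-valued forms $X_{1},\dots,X_{m}$ we put
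\beq
\eps(X_{1},\dots,X_{m}):=\eps_{a_{1}b_{1}\dots a_{m}b_{m}}X_{1}^{a_{1}b_{1}}\wedge\dots\wedge X_{m}^{a_{m}b_{m}}
\eeq
and denote repeated arguments by powers. The object of our study is the Euler, or critical Lovelock, density $\mathcal{E}:=\eps(R^{m})$. For $n=4$ it equals $\sqrt{-g}\,\mathcal{G}\,d^{4}x$, where
\beq
\mathcal{G}=R_{\mu\nu\alpha\beta}R^{\alpha\beta\mu\nu}-(R_{\mu\nu}-\breve{R}_{\mu\nu})(R^{\nu\mu}-\breve{R}^{\nu\mu})+R^{2}
\eeq
is the Gauss-Bonnet term of \cite{bf1,jj,ios} and $\breve{R}^{\mu}{}_{\beta}=g^{\nu\alpha}R^{\mu}{}_{\nu\alpha\beta}$. The matrix $\bar{D}q_{ab}$ is symmetric and drops out of $\mathcal{E}$. Therefore, as in \cite{jj},
\beq
\mathcal{E}=\eps\big((\bar{R}+\Omega)^{m}\big)=\eps(\bar{R}^{m})+\Delta\;,\qquad
\Delta:=\sum_{j=1}^{m}\binom{m}{j}\eps(\Omega^{j},\bar{R}^{m-j})\;. \label{split}
\eeq
The term $\eps(\bar{R}^{m})$ is the Euler form of a metric connection, which is locally the exterior derivative of a Chern-Simons form. The whole question thus concerns $\Delta$.

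If $\lambda$ is a Lorentz generator, $\lambda\cdot T$ will denote its action on \emph{all} frame indices of a tensor $T$, including those hidden in a differential form.

\section{Geometries with constrained Torsion/Non-metricity}\label{classes}

On one given geometry every $n$-form is locally exact. Being a total derivative is therefore a property of a family of geometries, and we have to say which families we allow.

\begin{mydef}
An \underline{algebraic class} is given by a manifold $\mathcal{P}$, with coordinates $\phi^{I}$, and by smooth functions $\nu_{abc}$ on $\mathcal{P}$. Its members are the geometries
\beq
g=\eta_{ab}\,e^{a}\otimes e^{b}\;,\qquad N_{abc}=\nu_{abc}(\phi(x))\;,
\eeq
with arbitrary coframe $e^{a}$ and arbitrary functions $\phi^{I}(x)$. An $n$-form is a \underline{total derivative on the class} if its integral is unchanged by all compactly supported deformations of $e^{a}$ and $\phi^{I}$.
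\end{mydef}

Any smooth covariant set of pointwise relations between the metric, torsion and non-metricity is of this kind. The relations may be nonlinear and may involve auxiliary fields, such as a unit timelike vector $u^{a}$. Examples are Weyl-Cartan spaces, torsion-free spaces, and the tensors of Metric-Affine Cosmology \cite{tsamparlis,ios},
\begin{gather}
S_{\mu\nu\alpha}=2\Phi\,u_{[\mu}h_{\nu]\alpha}+P\,\eps_{\mu\nu\alpha\rho}u^{\rho}\,\delta_{n,4}\;, \label{Scos}\\
Q_{\alpha\mu\nu}=A\,u_{\alpha}h_{\mu\nu}+B\,h_{\alpha(\mu}u_{\nu)}+C\,u_{\alpha}u_{\mu}u_{\nu}\;, \label{Qcos}
\end{gather}
placed on an arbitrary background. Here $h_{\mu\nu}=g_{\mu\nu}+u_{\mu}u_{\nu}$. Our main result uses just one of the two modes in (\ref{Scos}).

\begin{mydef}
A class has a \underline{free Cosmological mode} if $\mathcal{P}$ is the product of a manifold $\mathcal{P}_{0}$ and an open interval with coordinate $\chi$, and
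\beq
k=k_{0}+\chi\,\kappa\;,\qquad
\kappa^{ab}=\begin{cases}\eps^{ab}{}_{cd}\,e^{c}u^{d} & \text{for } n=4\;,\\ e^{a}u^{b}-e^{b}u^{a} & \text{for } n\geq 6\;.\end{cases} \label{mode}
\eeq
Here $u$ is a unit timelike vector, and the frame components of $q$, $k_{0}$ and $u$ are functions on $\mathcal{P}_{0}$.
\end{mydef}

Changing $\chi$ shifts $P$ when $n=4$ and $\Phi$ when $n\geq 6$. The rest of the torsion may be free, zero, or tied to the non-metricity in any way.

Under a constant rescaling $e^{a}\to s\,e^{a}$ at fixed $\phi$, the forms $\wt{R}$, $k$ and $\Omega$ have degrees $0$, $1$ and $2$. Hence $\Delta=\Delta_{2}+\dots+\Delta_{n}$, where $\Delta_{j}$ has degree $j$ and
\beq
\Delta_{2}=m\,\eps(\Omega,\wt{R}^{m-1})\;,\qquad
\Delta_{3}=m(m-1)\,\eps(\Omega,\wt{D}k,\wt{R}^{m-2})\;. \label{D23}
\eeq
The rescaling maps a class to itself. It follows that \emph{$\mathcal{E}$ is a total derivative on a class if and only if each $\Delta_{j}$ is one.}

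\section{Euler Density on an Arbitrary Background}\label{main}

We can now state and prove the main result.

\begin{ftheo}\label{T1}
Consider an algebraic class with a free Cosmological mode, in any even dimension $n\geq 4$. The density $\mathcal{E}$ is a total derivative on this class if and only if the non-metricity of all its members obeys the commutation condition (\ref{comm}). In that case $\mathcal{E}=\eps(\bar{R}^{m})$.
\end{ftheo}

\begin{proof}
If $\Omega=0$, then $\Delta=0$ by (\ref{split}). Conversely, suppose that $\mathcal{E}$ is a total derivative. We fix a point of $\mathcal{P}$ and consider members of the class on which $\phi$ takes this constant value. Then $\Omega_{abcd}$ is a constant array, and we show in three steps that it is zero.

\emph{Step 1.} Without using the free mode, we prove that
\beq
\Omega(x,y,x,y)=0\qquad\text{for all vectors } x,y\;. \label{sec}
\eeq
Rotate the coframe by the infinitesimal Lorentz transformation $\zeta\lambda$, where $\zeta$ is a function of compact support. The metric is unchanged, while the tensor $\Omega$ changes by $\pm\zeta\,\lambda\cdot\Omega$. Since $\Delta_{2}$ is a total derivative,
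\beq
\eps(\lambda\cdot\Omega,\wt{R}^{m-1})=0
\eeq
for every coframe. Take the product of a flat Euclidean plane and a de Sitter space, with the coframe placed so that the flat factor is tangent to a prescribed spacelike plane $\mathrm{span}(x,y)$. The curvature forms use up all indices along the de Sitter factor, which leaves $(\lambda\cdot\Omega)(x,y,x,y)=0$. This polynomial identity holds on an open set of pairs $x,y$, and so for all pairs.

Let $\Omega^{\rm R}$ be the orthogonal projection of $\Omega$ onto the algebraic curvature tensors, that is, the tensors with all the symmetries of $\wt{R}_{abcd}$. Its values on $(x,y,x,y)$ are those of $\Omega$, and they determine it. Thus $\lambda\cdot\Omega^{\rm R}=0$ for all $\lambda$. The Lorentz group is transitive on spacelike planes, so $\Omega^{\rm R}$ has constant sectional curvature, $(\Omega^{\rm R})^{ab}=c_{0}\,e^{a}\wedge e^{b}$.

Now $\Delta_{2}$ is the contraction of $\Omega$ with the double dual of $\wt{R}^{m-1}$. The latter is an algebraic curvature tensor\footnote{It is the tensor usually called $P^{abcd}$ in Lovelock Gravity \cite{pk}. The cyclic sum acts as an antiderivation on products of curvature forms, and double dualization turns it into the cyclic sum with the two groups of indices exchanged. Both sums annihilate $\wt{R}^{m-1}$.}, so only $\Omega^{\rm R}$ contributes and $\Delta_{2}=m\,c_{0}\,\eps(e\wedge e,\wt{R}^{m-1})$. Because $\wt{D}e=0=\wt{D}\wt{R}$, the variation $\delta e^{a}=\zeta e^{a}$ changes this form by $2\zeta\Delta_{2}$ plus an exact form. On de Sitter space this forces $c_{0}=0$, which proves (\ref{sec}).

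\emph{Step 2.} We prove that $\Omega_{abcd}$ is totally antisymmetric. Varying $\chi$ in $\Delta_{3}$ and integrating by parts gives
\beq
\eps(\wt{D}\Omega,\kappa,\wt{R}^{m-2})=0\;.
\eeq
The components of $\Omega$ are constant, so $\wt{D}\Omega=e^{c}\wedge(\wt{\omega}_{c}\cdot\Omega)$. A local Lorentz rotation of the coframe that equals the identity at a given point can assign any values to the $\wt{\omega}_{c}$ there, and it leaves $e^{a}$ and $\wt{R}$ unchanged at that point. Consequently
\beq
\eps(\lambda\cdot\Omega,\kappa,\wt{R}^{m-2})=0 \label{key}
\eeq
for every generator $\lambda$ and every coframe.

Let $n=4$ and define the endomorphism $F^{h}{}_{a}:=\eps^{hbcd}\Omega_{abcd}$. With (\ref{mode}), equation (\ref{key}) becomes $u_{a}(\lambda\cdot\Omega)^{ab}\wedge e_{b}=0$, which is the same as $[\lambda,F]u=0$. Taking for $\lambda$ the rotations that fix $u$, we get $Fu=\mu u$ for some number $\mu$. The boosts then give $Fx=\mu x$ for all $x\perp u$. So $F=\mu\,\mathrm{Id}$, and $\Omega_{abcd}+\frac{\mu}{6}\eps_{abcd}$ obeys the cyclic identity. It is then an algebraic curvature tensor, and it vanishes by (\ref{sec}). This proves the claim for $n=4$. For $n\geq 6$ the claim is derived from (\ref{sec}) and (\ref{key}) in Appendix \ref{appA}.

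\emph{Step 3.} We prove that a totally antisymmetric tensor of the form (\ref{Omega}) is zero. The Jacobi identity for the matrices $q_{c},q_{d},q_{e}$ reads
\beq
\sum_{{\rm cyclic}\;(c,d,e)}\Big(\Omega_{afcd}\,q_{eb}{}^{f}+\Omega_{bfcd}\,q_{ea}{}^{f}\Big)=0\;.
\eeq
Contract it with $\eta^{be}$. The four terms in which $e$ is an index of $\Omega$ vanish, since two indices of $\Omega$ then meet a symmetric pair. With $t^{f}:=q^{b}{}_{b}{}^{f}$, the other two give
\beq
\Omega_{cdbf}\,q^{bf}{}_{a}=-\Omega_{cdaf}\,t^{f}\;. \label{jac}
\eeq
Using first (\ref{Omega}) and then (\ref{jac}), we find
\beq
T_{hc}:=\Omega_{h}{}^{dab}\Omega_{cdab}
=-2\,\Omega_{h}{}^{adb}\,q_{dbf}\,q_{ca}{}^{f}
=2\,\Omega_{hafl}\,t^{l}\,q_{c}{}^{af}=0\;,
\eeq
because $q_{c}{}^{af}$ is symmetric in $af$. Now $T_{00}$ is the sum of the squares of the components $\Omega_{0ijl}$, so these vanish. The trace of $T$ is then the sum of the squares of the remaining components. Hence $\Omega=0$.
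\end{proof}

We add three comments.

\textbf{Comment 1.} Suppose that $Q_{\alpha\mu\nu}$ is the sum of a Weyl part and a totally symmetric tensor. The Weyl part cancels in (\ref{Omega}), and what is left is an algebraic curvature tensor. Step 1 alone then gives $\Omega=0$. For such non-metricity Theorem \ref{T1} holds for \emph{every} algebraic class, with no assumption on torsion. For totally symmetric $Q$, the left side of (\ref{sec}) is, up to normalization, Opozda's sectional $K$-curvature of a statistical structure \cite{opozda}. Its vanishing is related to Frobenius algebras in \cite{lxz}.

\textbf{Comment 2.} If the torsion is completely free, a single pair $(g,Q)$ is enough to obtain (\ref{comm}). The criterion then also covers families in which $g$ and $Q$ obey differential equations. Indeed, put $X=\bar{R}+\Omega$. Varying $\bar{\omega}$ at fixed $(g,Q)$ gives $\eps(\delta\bar{\omega},\bar{D}\Omega,X^{m-2})=0$. At a point, $\bar{\omega}$ and $X$ can be chosen arbitrarily and independently. Shifting $\bar{\omega}$ by $\xi\otimes\lambda$, with $\xi$ a one-form, yields $\eps(\delta\bar{\omega},\xi\wedge[\lambda,\Omega],X^{m-2})=0$. After polarization in $X$, the factors that multiply $[\lambda,\Omega]$ span all $(n-2)$-forms with $n-2$ antisymmetric frame indices. So $[\lambda,\Omega]=0$ for all $\lambda$, and $\Omega=0$ because the Lorentz algebra has no centre.

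\textbf{Comment 3.} The hypothesis of a free mode cannot be dropped in any even dimension $n\geq4$. For $n=4$ the mode $P$ cannot be replaced by $\Phi$. The examples are given in Section \ref{four}.

Let us now solve (\ref{comm}). The following statement extends the Segre forms of a single self-adjoint operator (see for instance \cite{raj}) to a commuting family. We use the null one-forms $\ell=(e^{0}+e^{1})/\sqrt{2}$ and $\bar{\ell}=(e^{0}-e^{1})/\sqrt{2}$. We omit the sign $\otimes$ and write $g_{d}=-e^{0}e^{0}+e^{1}e^{1}+\dots+e^{d-1}e^{d-1}$.

\begin{ftheo}\label{T2}
The non-metricity obeys (\ref{comm}) at a point if and only if, in some orthonormal coframe at that point,
\beq
Q_{\alpha\mu\nu}=\sum_{i=0}^{n-1}A^{(i)}_{\alpha}\,T^{(i)}_{\mu\nu}\;, \label{normal}
\eeq
where the $A^{(i)}$ are arbitrary one-forms and the $n$ tensors $T^{(i)}$ form one of the lists
\begin{align*}
({\rm D}):&\quad e^{0}e^{0},\;e^{1}e^{1},\;\dots,\;e^{n-1}e^{n-1};\\
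({\rm C}):&\quad g_{2},\;\;\ell\ell-\bar{\ell}\bar{\ell},\;\;e^{j}e^{j}\;\,(2\leq j<n);\\
({\rm N}_{d}):&\quad g_{d},\;\;\ell\ell,\;\;\ell e^{i}+e^{i}\ell\;\,(2\leq i<d),\;\;e^{j}e^{j}\;\,(d\leq j<n),\qquad\text{with } 2\leq d\leq n\;.
\end{align*}
The set of solutions has dimension $n^{2}+n(n-1)/2$.
\end{ftheo}

\begin{proof}
The tensors in each list commute. For $({\rm N}_{d})$ this follows from the matrix identity $(\ell v+v\ell)(\ell w+w\ell)=(v\cdot w)\,\ell\ell$, valid for $v,w\perp\ell$.

Conversely, let the self-adjoint operators $Q_{a}$ commute. Choose an invariant non-degenerate subspace $U$ that contains a timelike vector and has the smallest possible dimension $d$. Its complement $U^{\perp}$ is invariant and Euclidean, so the $Q_{a}$ are simultaneously diagonal there in an orthonormal basis. If $d=1$ we have type (D).

Let $d\geq 2$. By minimality, $U$ is not an orthogonal sum of two nonzero invariant subspaces. The real primary components of any $Q_{a}$ are mutually orthogonal and invariant under the whole family. Hence each $Q_{a}$ has on $U$ either one real eigenvalue or one pair of non-real eigenvalues.

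Suppose that some $Q_{a}$ has a non-real eigenvalue. Its generalized eigenspace has complex dimension $d/2$ and is isotropic for the Hermitian extension of the metric. That form has index one, so $d=2$. The traceless part of this $Q_{a}$ on $U$ is $\alpha\,\ell\ell+\beta\,\bar{\ell}\bar{\ell}$, whose square is $\alpha\beta\,g_{2}$. Thus $\alpha\beta<0$, and a boost makes $\beta=-\alpha$. A $2\times 2$ matrix that commutes with a non-scalar one is a combination of it and the identity. We obtain type (C).

Otherwise each $Q_{a}$ is, on $U$, a multiple of the identity plus a nilpotent operator $Z_{a}$. The $Z_{a}$ commute, so they annihilate a common nonzero vector. This vector is null, or it would split $U$, and we take it to be $\ell$. Each $Z_{a}$ preserves $\ell^{\perp}\subset U$ and induces a nilpotent self-adjoint operator on the Euclidean space $\ell^{\perp}/\ell$. The induced operator is therefore zero, so the bilinear form $Z_{a}$ vanishes on $\ell^{\perp}$. This means that $Z_{a}=\ell v_{a}+v_{a}\ell$, and $Z_{a}\ell=0$ gives $v_{a}\perp\ell$. We obtain type $({\rm N}_{d})$.

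Each type is parametrized by a Lorentz frame and $n^{2}$ numbers. For a generic tensor of type (D) the frame is unique up to signs and permutations, which gives the dimension.
\end{proof}

\textbf{Comment 4.} In four dimensions there are five types, and type (D) has $22$ free functions. Weyl non-metricity, with $4$ functions, is the special case $-A^{(0)}=A^{(1)}=A^{(2)}=A^{(3)}$ of type (D). The sector $B=0$ of \cite{ios} is the special case $A^{(0)}=Cu$, $A^{(1)}=A^{(2)}=A^{(3)}=Au$, in a frame adapted to $u$.

\section{Gauss-Bonnet Density with constrained Torsion}\label{four}

We now take $n=4$ and allow any algebraic class, for instance a torsion-free one. For a one-form $\eta$ with values in the Lorentz algebra, define the three-form $\Theta(\eta):=2\,\eps(\Omega,\eta)$. Let $(\lambda_{ab})^{c}{}_{d}=\delta^{c}_{a}\eta_{bd}-\delta^{c}_{b}\eta_{ad}$ be the usual generators, and put
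\beq
J:=-\tfrac{1}{6}\,\lambda^{ab}\cdot\Theta(\lambda_{ab}\cdot k)\;. \label{J}
\eeq
This three-form is a covariant cubic polynomial in the distortion, and it is the same polynomial for all classes.

\begin{ftheo}\label{T3}
In four dimensions, the Gauss-Bonnet density is a total derivative on an algebraic class if and only if the following conditions hold at every point of $\mathcal{P}$:
\begin{align*}
{\rm (i)}&\quad \Omega(x,y,x,y)=0\quad\text{for all } x,y\;;\\
{\rm (ii)}&\quad \Theta(\lambda\cdot k)=\lambda\cdot J\quad\text{for all }\lambda\;,\qquad\text{and}\qquad\Theta(\partial_{I}k)=\partial_{I}J\quad\text{for all } I\;;\\
{\rm (iii)}&\quad \eps(\Omega,\,2k\wedge k+\Omega)=0\;.
\end{align*}
Here $\partial_{I}=\partial/\partial\phi^{I}$. When they hold,
\beq
\sqrt{-g}\,\mathcal{G}\,d^{4}x=\eps(\bar{R},\bar{R})+dJ\;.
\eeq
\end{ftheo}

\begin{proof}
We treat $\Delta_{2}$, $\Delta_{3}$ and $\Delta_{4}$ separately. By Step 1 above, $\Delta_{2}$ is a total derivative only if (i) holds, and then it vanishes. The form $\Delta_{4}$ is the left side of (iii). It contains no derivatives and changes by $4\zeta\Delta_{4}$ under $\delta e^{a}=\zeta e^{a}$. So it is a total derivative exactly when it vanishes.

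It remains to consider $\Delta_{3}$. Put $b_{I}:=\Theta(\partial_{I}k)$ and $c(\lambda):=\Theta(\lambda\cdot k)$. Since $\wt{\omega}$ has no torsion,
\beq
\Delta_{3}=d\phi^{I}\wedge b_{I}+\tfrac{1}{2}\wt{\omega}^{ab}\wedge c(\lambda_{ab})\;,\qquad
dJ=d\phi^{I}\wedge\partial_{I}J+\tfrac{1}{2}\wt{\omega}^{ab}\wedge(\lambda_{ab}\cdot J)\;.
\eeq
Thus (ii) implies $\Delta_{3}=dJ$.

Conversely, let $\Delta_{3}$ be a total derivative. Restrict it to Minkowski space with the coframes $e=\Lambda^{-1}(x)\,dx$, where $\Lambda(x)$ is a Lorentz matrix. Then $\wt{\omega}=\Lambda^{-1}d\Lambda$, and the fields form a map $\psi=(\Lambda,\phi)$ into $SO_{0}(1,3)\times\mathcal{P}$. On this product consider the one-form
\beq
\theta=\Lambda\cdot\big[\,b_{I}\,d\phi^{I}+c(\Lambda^{-1}d\Lambda)\,\big]\;.
\eeq
Its values are three-forms in Cartesian components. Identifying these with vectors, we have $\Delta_{3}=\theta^{\mu}_{L}(\psi)\,\partial_{\mu}\psi^{L}\,d^{4}x$. The Euler-Lagrange expressions are $(\partial_{K}\theta^{\mu}_{L}-\partial_{L}\theta^{\mu}_{K})\partial_{\mu}\psi^{L}$. They vanish for all maps $\psi$, so $d\theta=0$. Evaluating $d\theta$ on left-invariant vector fields and on the $\partial_{I}$ gives
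\beq
\lambda\cdot c(\lambda')-\lambda'\cdot c(\lambda)=c([\lambda,\lambda'])\;,\qquad
\lambda\cdot b_{I}=\partial_{I}c(\lambda)\;. \label{cocycle}
\eeq
Whitehead's first lemma \cite{jacobson} states that a linear map $c$ from a real semisimple Lie algebra to a finite-dimensional module, which obeys the first of these relations, has the form $c(\lambda)=\lambda\cdot J'$. On three-forms, as on vectors, $\lambda^{ab}\cdot\lambda_{ab}$ acts as multiplication by $-6$. Hence $J'=J$. The second relation in (\ref{cocycle}) now reads $\lambda\cdot(b_{I}-\partial_{I}J)=0$ for all $\lambda$. No nonzero three-form is Lorentz invariant, and (ii) follows.
\end{proof}

Conditions (i)--(iii) do have non-commuting solutions. Let $\pi=e^{2}e^{2}+e^{3}e^{3}$ and $\sigma=e^{2}\wedge e^{3}$. Put $\hat{e}^{2}=e^{3}$, $\hat{e}^{3}=-e^{2}$, and $\hat{e}^{a}=0$ for the other values of $a$. Consider
\beq
q_{ab}=\alpha\,\pi_{ab}\,\ell+\beta\,(\ell_{a}\hat{e}_{b}+\ell_{b}\hat{e}_{a})\;,\qquad\text{for which}\qquad
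\Omega_{ab}=\alpha\beta\;\ell\wedge(\hat{e}_{a}\ell_{b}-\hat{e}_{b}\ell_{a})\;. \label{null}
\eeq
The tensor $\Omega_{abcd}$ is nonzero when $\alpha\beta\neq 0$. It is antisymmetric under the exchange of its two pairs, so it obeys (i). For $n=4$ one has $\eps_{abcd}\Omega^{ab}=2\alpha\beta\,\ell\wedge(e_{c}\ell_{d}-e_{d}\ell_{c})$, and therefore
\beq
\Theta(\eta)=8\alpha\beta\;\ell\wedge\ell_{a}\,\eta^{a}{}_{b}\wedge e^{b}\;,\qquad
\Delta_{4}=-8\alpha\beta\;\ell\wedge\ell_{a}\,k^{a}{}_{b}\wedge k^{b}{}_{c}\wedge e^{c}\;. \label{Thnull}
\eeq
We combine (\ref{null}) with three choices of torsion.

\begin{itemize}
\item \underline{Any even dimension}. Take $k=0$. Any product of two factors $\Omega$ contains $\ell\wedge\ell$, so $\Delta=\Delta_{2}$, and this vanishes by (i).

\item \underline{Zero torsion, or a free torsion vector, for $n=4$}. Say that a tensor has weight at least $p$ if each term of its null-frame expansion contains at least $p$ more factors $\ell$ than $\bar{\ell}$. This is the boost weight counting of \cite{mcpp}. The metric and $\eps_{abcd}$ have weight zero, a generator lowers the weight by at most one, and $\Omega$ has weight two. Three-forms of weight at least two vanish, and so do four-forms of positive weight. Take
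\beq
k=k_{+}+k_{v}\;,\qquad k_{v}^{ab}=e^{a}v^{b}-e^{b}v^{a}\;,
\eeq
where $k_{+}$ has weight at least one and $v$ is any vector. Counting weights, $k_{+}$ contributes neither to (ii) nor to (iii). Since $k_{v}{}^{a}{}_{b}\wedge e^{b}=e^{a}\wedge v$, equation (\ref{Thnull}) shows that $k_{v}$ does not contribute either. So (i)--(iii) hold with $J=0$, although the mode $\Phi$ is free. The torsion-free connection with non-metricity (\ref{null}) is included, because its $k$ is linear in $q$ and has weight one.

\item \underline{A nonzero current for $n=4$}. Let $\alpha,\beta,\gamma$ be constants, so that $\mathcal{P}$ is a point, and fix $k$ by
\beq
\tau^{a}:=k^{a}{}_{b}\wedge e^{b}=\gamma\,(\bar{\ell}^{a}\sigma-2\,\bar{\ell}\wedge\hat{e}^{a})\;.
\eeq
Then $\Delta_{4}$ is the volume form times a scalar proportional to $\alpha\beta\gamma^{2}$. This scalar is invariant under $e^{3}\to-e^{3}$, which reverses $\beta$ and $\gamma$, so (iii) holds. For (ii), put $\Xi:=\ell\wedge\ell_{a}\tau^{a}=-\gamma\,\ell\wedge\sigma$, a multiple of the Hodge dual of $\ell$. By the Leibniz rule,
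\beq
\ell\wedge\ell_{a}(\lambda\cdot\tau)^{a}=\lambda\cdot\Xi-\big[(\lambda\cdot\ell)\wedge\ell_{a}\tau^{a}+\ell\wedge(\lambda\cdot\ell)_{a}\tau^{a}\big]\;.
\eeq
The right side depends on $\lambda$ only through $\lambda\cdot\ell$, which lies in the span of $\ell,e^{2},e^{3}$. For these three values $\lambda\cdot\Xi$ equals $\Xi$, $-\gamma\,\ell\wedge\bar{\ell}\wedge e^{3}$ and $\gamma\,\ell\wedge\bar{\ell}\wedge e^{2}$, and in each case the bracket is twice as large. Hence (ii) holds with $J=8\alpha\beta\gamma\,\ell\wedge\sigma$.
\end{itemize}

The first two examples justify Comment 3, and the third shows that the current in Theorem \ref{T3} cannot be omitted. We summarize as follows.

\begin{corollary}
Consider an algebraic class in even dimension $n\geq 4$.
\begin{itemize}
\item If the non-metricity has the form (\ref{normal}), then $\mathcal{E}$ is a total derivative for every metric and every torsion.
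\item The form (\ref{normal}) is also necessary if a Cosmological mode is free, or if the non-metricity is totally symmetric up to a Weyl part.
\item Without these hypotheses it is not necessary, but (\ref{sec}) always is. For $n=4$ the exact conditions are those of Theorem \ref{T3}.
\end{itemize}
\end{corollary}

\section{On Applications: Cosmology and Spherical Symmetry}\label{apps}

\subsection{Cosmology}

The tensor (\ref{Qcos}) becomes totally symmetric once we subtract $(A-B/2)u_{\alpha}g_{\mu\nu}$, so Comment 1 applies. In a frame adapted to $u$ we find $\Omega_{1212}=-B^{2}/16$, while for $B=0$ the tensor is of type (D). Therefore, \emph{on an algebraic class with non-metricity (\ref{Qcos}), the density $\mathcal{E}$ is a total derivative if and only if $B=0$}. This holds in every even dimension $n\geq4$ and whatever the torsion is. In particular the result of \cite{ios} needs neither homogeneity nor isotropy.

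As a check, take an FLRW metric with scale factor $a$, Hubble parameter $H$ and spatial curvature $K$. Let $B=P=0$, let the other functions depend on time only, and put $x=H-2\Phi-A/2$. Then $\bar{\omega}^{i}{}_{0}=x\,e^{i}$, so that $\bar{R}^{0i}=(\dot{x}+Hx)\,e^{0}\wedge e^{i}$ and $\bar{R}^{ij}=(x^{2}+K/a^{2})\,e^{i}\wedge e^{j}$. Per unit comoving volume the density is
\beq
n!\,a^{n-1}(\dot{x}+Hx)\Big(x^{2}+\frac{K}{a^{2}}\Big)^{m-1}=n!\,\frac{d}{dt}\int_{0}^{ax}(s^{2}+K)^{m-1}ds\;.
\eeq
For $n=4$ and $K=0$ this is $d(8a^{3}x^{3})/dt$, in agreement with \cite{ios}.

\subsection{Spherical symmetry}

In a symmetry-reduced action only symmetric variations are allowed, so the condition may be weaker than (\ref{comm}). This is what happens for the four-dimensional $SO(3)$-invariant geometries classified by Hohmann \cite{hohmann}.

Let $e^{i}$, $i=0,1$, be an orthonormal coframe on a connected domain $\Sigma$ of the orbit space. Let $e^{2}=r\,d\vartheta$ and $e^{3}=r\sin\vartheta\,d\varphi$, where $r>0$ is the areal radius. From now on the indices $A,B$ take the values $2,3$. The general invariant non-metricity has twelve functions and can be written as
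\beq
q^{ij}=M^{ij}+\rho\,\eta^{ij}\;,\qquad q^{AB}=\rho\,\delta^{AB}\;,\qquad q^{iA}=v^{i}e^{A}+w^{i}\hat{e}^{A}\;. \label{qsph}
\eeq
Here $M^{ij}=M^{ji}$ and $\rho$ are one-forms on $\Sigma$, and $v,w$ are vector fields on $\Sigma$. The general invariant metric connection has eight functions,
\beq
\bar{\omega}^{01}=\mathsf{a}\;,\qquad\bar{\omega}^{23}=\mathsf{b}-\cos\vartheta\,d\varphi\;,\qquad\bar{\omega}^{iA}=y^{i}e^{A}+z^{i}\hat{e}^{A}\;, \label{wsph}
\eeq
with one-forms $\mathsf{a},\mathsf{b}$ and vector fields $y,z$ on $\Sigma$. For given $g$ and $Q$ these parametrize the torsion. We define
\beq
c_{1}:=r^{2}(v_{i}v^{i}+w_{i}w^{i})\;,\qquad c_{2}:=2r^{2}(v^{0}w^{1}-v^{1}w^{0})\;,\qquad\varpi:=\sin\vartheta\,d\vartheta\wedge d\varphi\;.
\eeq

\begin{ftheo}\label{T4}
Fix a spherically symmetric metric and non-metricity in four dimensions. The integral of the Gauss-Bonnet density is unchanged by all compactly supported, spherically symmetric changes of the torsion if and only if
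\beq
M^{i}{}_{l}\wedge M^{lj}=0\;,\qquad M^{ij}v_{j}=M^{ij}w_{j}=0\;,\qquad c_{1}\text{ and }c_{2}\text{ are constant}\;. \label{sphcond}
\eeq
In that case
\beq
\sqrt{-g}\,\mathcal{G}\,d^{4}x=\eps(\bar{R},\bar{R})+d\big[\,8\,\varpi\wedge(c_{1}\mathsf{a}+c_{2}\mathsf{b})\,\big]\;. \label{sphexact}
\eeq
The density is thus a total derivative on the whole family (\ref{sphcond}) with given $c_{1},c_{2}$, also when the metric and the non-metricity are varied.
\end{ftheo}

\begin{proof}
Inserting (\ref{qsph}) in (\ref{Omega}) gives
\beq
\Omega^{01}=M^{0}{}_{l}\wedge M^{l1}+c_{2}\,\varpi\;,\qquad
\Omega^{23}=c_{1}\,\varpi\;,\qquad
\Omega^{iA}=M^{ij}\wedge(v_{j}e^{A}+w_{j}\hat{e}^{A})\;. \label{Osph}
\eeq
The torsion enters $\Delta$ only through $2\,\eps(\Omega,\bar{R})$. Under $\bar{\omega}\to\bar{\omega}+s\,\delta\bar{\omega}$, the term of order $s^{2}$ is $2\,\eps(\Omega,\delta\bar{\omega}\wedge\delta\bar{\omega})$. It contains no derivatives of $\delta\bar{\omega}$, so it has to vanish pointwise. Appendix \ref{appB} shows that this forces the conditions on $M$ in (\ref{sphcond}).

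With these conditions only $\Omega^{01}=c_{2}\varpi$ and $\Omega^{23}=c_{1}\varpi$ survive, and $\eps(\Omega,\Omega)=0$. The factor $\varpi$ removes every term of $\bar{R}$ that has an angular leg. Hence
\beq
\Delta=8\,\varpi\wedge(c_{1}\bar{R}^{01}+c_{2}\bar{R}^{23})=8\,\varpi\wedge(c_{1}\,d\mathsf{a}+c_{2}\,d\mathsf{b})\;.
\eeq
Varying $\mathsf{a}$ and $\mathsf{b}$ gives $dc_{1}=dc_{2}=0$. Conversely, when (\ref{sphcond}) holds the last formula is (\ref{sphexact}).
\end{proof}

\textbf{Comment 5.} At each point the conditions on $M$ have three branches of solutions. If $v=w=0$, the two matrices $M_{0},M_{1}$ in $M=M_{l}e^{l}$ need only commute. If $v$ and $w$ span a line, then $M^{ij}=\xi\,s^{i}s^{j}$, where $\xi$ is any one-form on $\Sigma$ and $s\neq0$ is orthogonal to that line. If $v$ and $w$ are independent, then $M=0$.

\textbf{Comment 6.} A solution of (\ref{sphcond}) obeys (\ref{comm}) exactly when $c_{1}=c_{2}=0$. Otherwise $\Omega$ has the form of a monopole field with charges $c_{1},c_{2}$. A simple example is $Q_{\alpha\mu\nu}=r^{-1}\pi_{\alpha(\mu}s_{\nu)}$, with $s$ a unit vector tangent to $\Sigma$. By Comment 2, the integral then depends on the torsion as soon as non-symmetric torsion is admitted. A spherically reduced action can thus be trivial although the full action is not.

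\section{Conclusions}

We have identified the property of non-metricity that keeps the Gauss-Bonnet density, and all higher critical Lovelock densities, total derivatives on arbitrary backgrounds. As soon as one Cosmological torsion mode is free, it is necessary and sufficient that the matrices $Q_{\alpha}$ commute. Theorem \ref{T2} lists these geometries. They contain the Weyl-Cartan spaces of \cite{bf1,bf2} and the Cosmologies of \cite{ios} as small subfamilies. In four dimensions Theorem \ref{T3} decides the question for every algebraic class, and Theorem \ref{T4} decides it in spherical symmetry with free torsion.

Some problems remain. Theorem \ref{T3} is a test, and we have not listed all its non-commuting solutions. For $n\geq 6$, and outside the hypotheses of Theorem \ref{T1} and Comment 1, there is a gap between the necessary condition (\ref{sec}) and the sufficient condition (\ref{comm}). Differential constraints that involve the torsion are also outside our scope. Teleparallel geometries, where $\mathcal{E}$ vanishes because the curvature does, are of this kind.

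\appendix

\section{Supplementary computations}

\subsection{Step 2 of Theorem \ref{T1} for $n\geq 6$}\label{appA}

Put $f(x;y,z):=\Omega(x,y,x,z)$, and let $f(x,x';y,z)$ be its symmetric polarization in $x$. Clearly $f(x;x,z)=0$, and by (\ref{sec}) the function $f$ is antisymmetric in $y,z$. The function $f'$ built in the same way from $\Omega':=\lambda\cdot\Omega$ has both properties too. We shall show that $f=0$. Then $\Omega_{abcd}$ is antisymmetric in $a,c$ as well as in each pair, and so it is totally antisymmetric.

Choose orthonormal vectors $E_{1},E_{2},E_{3}\perp u$ and any unit timelike vector $E_{0}$ orthogonal to these three. Apply (\ref{key}) to the product of four-dimensional Minkowski space, tangent to these four vectors, and the sphere $S^{n-4}$. The curvature forms use up all indices along the sphere. In the flat factor the only component of $u$ is the one along $E_{0}$, and it is nonzero because both vectors are timelike. So on the flat factor
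\beq
\Omega'^{12}\wedge e^{3}+\Omega'^{23}\wedge e^{1}+\Omega'^{31}\wedge e^{2}=0\;.
\eeq
The coefficient of $e^{0}\wedge e^{2}\wedge e^{3}$ gives
\beq
f'(E_{2};E_{1},E_{0})+f'(E_{3};E_{1},E_{0})=0\;.
\eeq
For fixed $E_{0}$ and $E_{1}$, the vectors $E_{2},E_{3}$ are an arbitrary orthonormal pair in the Euclidean space $\{u,E_{0},E_{1}\}^{\perp}$. Its dimension is at least $n-3\geq 3$. On such a space, a quadratic form that is traceless on every plane is zero. Thus $f'(x;y,z)=0$ for orthonormal $x,y\perp u$ and timelike $z\perp x,y$. These $z$ span $\{x,y\}^{\perp}$, and the cases $z=x$ and $z=y$ follow from the symmetries of $f'$. We conclude that
\beq
f'(x;y,z)=0\qquad\text{for all }\lambda\;,\quad\text{all } x,y\perp u\quad\text{and all } z\;. \label{fprime}
\eeq

First let $\lambda$ run over the rotations that fix $u$. Then (\ref{fprime}) says that the restriction of $f$ to $x,y\perp u$ is invariant under $SO(n-1)$. Take orthonormal $x,y\perp u$, and let $z$ be either $u$ or a vector orthogonal to $u,x,y$. Since $n-1\geq 5$, some rotation reverses $y$ and fixes $x$ and $z$. So $f(x;y,z)=0$. The cases $z=x$ and $z=y$ are again trivial, and therefore
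\beq
f(x;y,z)=0\qquad\text{for all } x,y\perp u\quad\text{and all } z\;. \label{f1}
\eeq

Next let $\lambda$ be the boost with $\lambda u=b$ and $\lambda x=(b\cdot x)u$, where $b,x\perp u$. By (\ref{fprime}) and (\ref{f1}),
\beq
2(b\cdot x)\,f(x,u;y,z)+(b\cdot y)\,f(x;u,z)=0\;.
\eeq
For independent $x,y$ we may choose $b\cdot y=0\neq b\cdot x$. By continuity,
\beq
f(x,u;y,z)=0\qquad\text{for all } x,y\perp u\quad\text{and all } z\;. \label{f2}
\eeq

Finally, the part of the identity $f(u+sy;u+sy,z)=0$ that is linear in $s$ gives, for $y\perp u$,
\beq
f(u;y,z)=-2f(y,u;u,z)=2f(y,u;z,u)\;.
\eeq
The right side vanishes for $z\perp u$ by (\ref{f2}), and for $z=u$ by antisymmetry. Together with (\ref{f1}) and (\ref{f2}), this shows that $f(X;y,z)=0$ for all $X,z$ and all $y\perp u$. If $X$ is not orthogonal to $u$, every vector is a multiple of $X$ plus such a $y$. Since $f(X;X,z)=0$, we get $f=0$ for these $X$, and by continuity for all $X$.

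\subsection{The second variation in spherical symmetry}\label{appB}

We vary (\ref{wsph}) with $\delta\mathsf{a}=0$ and write $Y:=\delta\bar{\omega}\wedge\delta\bar{\omega}$. Its components are
\begin{gather}
Y^{01}=-2(\delta y^{0}\delta z^{1}-\delta y^{1}\delta z^{0})\,\sigma\;,\qquad
Y^{23}=-(\delta y_{i}\delta y^{i}+\delta z_{i}\delta z^{i})\,\sigma\;,\nonumber\\
Y^{iA}=\delta\mathsf{b}\wedge(\delta y^{i}\hat{e}^{A}-\delta z^{i}e^{A})\;.
\end{gather}
For $\delta z=0$ and $\delta\mathsf{b}=0$, equation (\ref{Osph}) gives
\beq
\eps(\Omega,Y)=-4\,\delta y_{i}\delta y^{i}\;M^{0}{}_{l}\wedge M^{l1}\wedge\sigma\;.
\eeq
This vanishes for all $\delta y$ only if $M^{i}{}_{l}\wedge M^{lj}=0$. Next we use $\eps_{iAjB}=-\epsilon_{ij}\epsilon_{AB}$, with $\epsilon_{01}=\epsilon_{23}=1$, together with
\beq
\epsilon_{AB}\,e^{A}\wedge e^{B}=\epsilon_{AB}\,\hat{e}^{A}\wedge\hat{e}^{B}=2\sigma\;,\qquad\epsilon_{AB}\,e^{A}\wedge\hat{e}^{B}=0\;.
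\eeq
The part of $\eps(\Omega,Y)$ that is linear in $\delta\mathsf{b}$ is then
\beq
8\,\epsilon_{ij}\,(w_{l}\,\delta y^{j}-v_{l}\,\delta z^{j})\,M^{il}\wedge\delta\mathsf{b}\wedge\sigma\;.
\eeq
It vanishes for all $\delta y$, $\delta z$ and $\delta\mathsf{b}$ only if $M^{il}v_{l}=M^{il}w_{l}=0$.

\end{document}
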